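\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\gO}{{\mathfrak O}}
\newcommand{\OK}{{\gO_K}}
\newcommand{\OL}{{\gO_L}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\gD}{{\mathfrak D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Decomposable Ideals]{Decomposable Ideals in Nonabelian
$p$-Extensions of Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper shows that, for every odd prime $p$, the valuation ring of a
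totally ramified nonabelian $p$-extension $L/K$ of $p$-adic fields can be
a decomposable Galois module, with arbitrarily many summands. Thus the
theorems of Vostokov, Miyata and Bondarko, which exclude central
idempotents in noncyclic extensions, do not extend to noncentral ones.
For $p\geq 5$, we give a necessary and sufficient condition for an ideal
to decompose when $\Gal(L/K)$ is nonabelian and has either order $p^3$ or
a cyclic subgroup of index $p$, and $K$ contains enough roots of unity.
When the condition holds, we find the Krull--Schmidt decomposition of
every ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $K$ be a finite extension of $\Q_p$. A
finite extension $L$ of $K$ has valuation ring $\OL$, maximal ideal
$\gP_L$, normalized valuation $v_L$, absolute ramification index
$e_L=v_L(p)$ and different $\gD_{L/K}$. Suppose that $L/K$ is a totally
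ramified Galois $p$-extension, with group $G$ and lower ramification
groups $G=G_1\supseteq G_2\supseteq\cdots$. Each ideal $\gP_L^h$,
$h\in\Z$, is then an $\OK[G]$-lattice, and so is a direct sum of
indecomposable lattices in an essentially unique way. A first question
about its structure is whether there can be more than one summand.

Borevich and Vostokov \cite{BV} answered this in degree $p$, and Vostokov
\cite{V1,V2} did so for abelian $G$ (see also \cite{BVZ}). In the abelian
case only cyclic extensions have decomposable ideals. For nonabelian $G$,
Miyata \cite{Mi} showed that no nontrivial central idempotent of $K[G]$
preserves $\OL$ if $K$ contains the $p$th roots of unity, and Bondarko
\cite{Bo} showed that the endomorphism ring of an ideal never has a
nontrivial central idempotent. These results leave the noncentral
idempotents undecided. They do suggest that a decomposable ideal forces
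$G$ to be cyclic, and this is asserted for arbitrary $p$-groups $G$,
without proof, in the survey \cite[\S10.1.3]{Er}.

Our aim is to show that the assertion fails for every odd $p$, and to
determine exactly when it fails for the simplest nonabelian groups. Let
$q=p^r$ with $r\geq 2$, and let $\mu_q$ be the group of $q$th roots of
unity. The only nonabelian group of order $pq$ with a cyclic subgroup of
index $p$ is
$$ M(q)=\langle \tau,\gamma \mid \tau^q=\gamma^p=1,\
   \gamma\tau\gamma^{-1}=\tau^{1+q/p}\rangle . $$

\begin{defn}
Let $\mu_q\subset K$. A totally ramified Galois extension $L/K$ with
group $G\cong M(q)$ is {\em extremal} if $G_2$ is cyclic of order $q$ and
$L$ contains a $p$th root of a uniformizer of $K$.
\end{defn}

For a $K$-valued linear character $\chi$ of a group, write $\OK(\chi)$
for the corresponding lattice of rank one. If $L/K$ is extremal and
$\chi$ is a faithful character of $G_2$, set
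$$ N(\chi)=\Ind_{G_2}^G\OK(\chi). $$
This lattice is absolutely irreducible of rank $p$, and
$N(\chi)\cong N(\chi')$ precisely when $\chi$ and $\chi'$ are conjugate
under $G$. Let $X$ be a set of representatives for the $(p-1)p^{r-2}$
conjugacy classes of faithful characters. We can now state our main
result.

\begin{theorem}\label{main}
Let $\mu_q\subset K$. Then $K$ has extremal extensions of degree $pq$.
Moreover, let $L/K$ be any totally ramified Galois extension with group
$G\cong M(q)$, and let $h\in\Z$.
\begin{itemize}
\item[(i)] If $L/K$ is extremal, then
$$ \gP_L^h\cong N_0\oplus\bigoplus_{\chi\in X}N(\chi)^{n_\chi} $$
with $N_0$ indecomposable. If one of $h,h+1,\ldots,h+p-2$ is divisible by
$p$ but not by $p^2$, then $n_\chi=2$ for one $\chi$ and $n_\chi=1$ for
the others. Otherwise $n_\chi=1$ for all $\chi$.
\item[(ii)] If $L/K$ is not extremal and $p\geq5$, then $\gP_L^h$ is
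indecomposable.
\end{itemize}
\end{theorem}

We record two consequences.

\begin{corollary}\label{many}
Let $p$ be odd, $r\geq2$ and $\mu_{p^r}\subset K$. There is a totally
ramified nonabelian Galois extension $L/K$ of degree $p^{r+1}$ for which
$\OL$ is the direct sum of exactly $1+(p-1)p^{r-2}$ indecomposable
$\OK[G]$-lattices.
\end{corollary}

\begin{corollary}\label{cube}
Let $p\geq5$, and let $L/K$ be a totally ramified nonabelian Galois
extension of degree $p^3$. Assume that $K$ contains a root of unity whose
order is the exponent of $G$. If $G\cong M(p^2)$ and $L/K$ is extremal,
then every ideal of $L$ is decomposable. In all other cases, every ideal
is indecomposable.
\end{corollary}

We do not know whether Theorem \ref{main}(ii) holds for $p=3$, nor
whether there are further examples with other groups or over fields with
fewer roots of unity.

\subsection{Vostokov's result for abelian extensions}
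The following is the only earlier result on decomposability that our
proofs require \cite{V1,V2,BVZ}.

\begin{theorem}[Vostokov]\label{vostokov}
Let $p$ be odd and let $L/K$ be a totally ramified abelian $p$-extension
with group $G$. If some ideal of $L$ is a decomposable $\OK[G]$-module,
then $[L:K]$ divides $\gD_{L/K}$ and $G$ is cyclic.
\end{theorem}

To see how extremal extensions escape this, let $F$ be the fixed field of
$G_2$. We will find that $v_L(\gD_{L/F})=v_L(q)-(q-1)(p-2)$, so every
ideal of $L$ is indecomposable over $\gO_F[G_2]$. The shortfall is small
enough, however, for lattices $\OK(\chi)$ to split off over the smaller
ring $\OK[G_2]$. The $p$ conjugates of such a summand lie in different
eigenspaces for $G_2$, because $G$ is nonabelian, and their sum is
therefore a summand over $\OK[G]$. Most of the work below goes into
showing that there are no other decompositions.

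\section{Proofs of the Main Theorem and Corollaries}

From now on $K$ contains a primitive $p$th root of unity $\zeta$, the
extension $L/K$ is a totally ramified Galois $p$-extension with group
$G$, and $I=\gP_L^h$. Unless another ring is named, a {\em summand} is a
nonzero direct summand over $\OK[G]$. If $N$ is a summand of $I$, then
$\eps$ denotes a $G$-equivariant projection of $I$ onto $N$, extended
$K$-linearly to $L$.

\subsection{Ramification}
The following facts may be found in \cite[Chapters IV, V]{Se} and
\cite[Chapter III]{FV}. Let $Y/Y'$ be totally ramified and cyclic of
degree $p$, where $Y'\supseteq K$. Let $g$ generate its Galois group, and
let $t=t(Y/Y')$ be its ramification number, which we also call the
ramification number of $g$ on $Y$. Define the {\em deficit} of $Y/Y'$ by
$$ m(Y/Y')=\frac{e_Y}{p-1}-t . $$
This is a non-negative integer. It vanishes exactly when $Y$ is generated
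by a $p$th root of a uniformizer of $Y'$. Otherwise $Y$ is generated by a
$p$th root of a unit, and $p\nmid t$. Furthermore:
\begin{itemize}
\item[(R1)] For $x\in Y$ we have $v_Y((g-1)x)\geq v_Y(x)+t$, with
equality if $p\nmid v_Y(x)$. Hence $x=x_0+x_1$ with $gx_0=x_0$ and
$v_Y(x_1)=v_Y((g-1)x)-t$.
\item[(R2)] We have $v_Y(\Tr_{Y/Y'}x)\geq v_Y(x)+(p-1)t$, and each
$y\in Y'$ is the trace of some $x$ with $v_Y(x)\geq v_Y(y)-(p-1)t$.
\end{itemize}
By local class field theory (see \cite{Wy}), the upper ramification
numbers $u_1<u_2<\cdots$ of a totally ramified cyclic $p$-extension of a
$p$-adic field $F$ are integers satisfying
\begin{equation}\label{cyclic}
 u_{i+1}\geq\min(pu_i,\,u_i+e_F),
\end{equation}
and $u_{i+1}=u_i+e_F$ if $u_i>e_F/(p-1)$. Call the successive steps of
degree $p$ in such an extension its {\em layers}. Passing to lower
numbers, we obtain:
\begin{itemize}
\item[(R3)] If the bottom layer has deficit $m<e_F$, then every layer has
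deficit $m$.
\end{itemize}

\begin{lemma}\label{bicyclic}
Let $Y/Y''$ be totally ramified with group $C_p\times C_p$, and let $Y'$
be an intermediate field of degree $p$. Then
$m(Y/Y')\geq(p-1)\,t(Y'/Y'')$.
\end{lemma}
\begin{proof}
Put $b=t(Y'/Y'')$, and let $u\leq b$ be the first ramification number of
$Y/Y''$. There is an intermediate field $Y_1\neq Y'$ of degree $p$ with
$t(Y/Y_1)=u$. Computing $\gD_{Y/Y''}$ through $Y'$ and through $Y_1$
gives $t(Y/Y')+pb=u+p\,t(Y_1/Y'')\leq b+e_Y/(p-1)$.
\end{proof}

\subsection{Eigenspaces and induced summands}
Let $D$ be a cyclic normal subgroup of $G$, let $Y=L^D$, and let
$\psi\colon D\to K^\times$ be a character. The idempotent
$\pr_\psi=|D|^{-1}\sum_{g\in D}\psi(g)^{-1}g$ projects $L$ onto the
$\psi$-eigenspace $V_\psi$, which has dimension one over $Y$. This space
contains the $\gO_Y$-lattices
$$ A_\psi=I\cap V_\psi\ \subseteq\ B_\psi=\pr_\psi(I). $$
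Define $c_\psi\geq0$ by $A_\psi=\gP_Y^{c_\psi}B_\psi$.

\begin{lemma}\label{gap}
Suppose that every layer of $L/Y$ has deficit $m$, and let $a$ be the
least value of $v_L$ on $A_\psi$, so that $0\leq a-h<|D|$. Then
$$ c_\psi=\left\lceil\frac{a-h+(|D|-1)(m-1)}{|D|}\right\rceil . $$
In particular, $c_\psi\geq m-\lceil m/p\rceil$ if $D\neq1$ and $m\geq1$.
\end{lemma}
\begin{proof}
Write $A_\psi=\gO_Y\alpha$ and $d=v_L(\gD_{L/Y})$. We have
$I=\alpha\gP_L^{h-a}$ and
$\pr_\psi(\alpha x)=|D|^{-1}\alpha\Tr_{L/Y}(x)$. Hence
$$ B_\psi=|D|^{-1}\alpha\,\gP_Y^{\lfloor(h-a+d)/|D|\rfloor}. $$
Adding the contributions of the layers gives $d=v_L(|D|)-(|D|-1)(m-1)$,
and the formula follows. For the last assertion, note that
$\lceil(1-1/p)(m-1)\rceil=m-\lceil m/p\rceil$.
\end{proof}

\begin{lemma}\label{induce}
The multiplicity of $\OK(\psi)$ as a direct summand of the
$\OK[D]$-lattice $I$ is $\max(0,[Y:K]-c_\psi)$. If the stabilizer of
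$\psi$ in $G$ is $D$, this is also the multiplicity of
$\Ind_D^G\OK(\psi)$ in the $\OK[G]$-lattice $I$.
\end{lemma}
\begin{proof}
A $D$-equivariant map from $I$ to $V_\psi$ factors through $\pr_\psi$.
So a sublattice $S$ of $A_\psi$ is an $\OK[D]$-summand of $I$ exactly
when it is an $\OK$-summand of $B_\psi$. The largest rank of such an $S$
is the dimension of the image of $A_\psi$ in $B_\psi/\gP_KB_\psi$, which
is $\max(0,[Y:K]-c_\psi)$.

Let $f$ be a $D$-equivariant projection of $I$ onto $S$. If $\psi$ has
stabilizer $D$, the idempotents $gfg^{-1}$ for $g\in G/D$ belong to
different eigenspaces and are therefore orthogonal. Their sum is a
$G$-equivariant projection of $I$ onto $\bigoplus_g gS\cong\Ind_D^GS$.
In the other direction, each copy of $\Ind_D^G\OK(\psi)$ supplies a copy
of $\OK(\psi)$ on restriction to $D$.
\end{proof}

\begin{lemma}\label{trace}
Suppose that $D$ is central. If $N$ is a summand of $I$ and
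$R=\dim_K(KN\cap V_\psi)$, then $R/[Y:K]\in\gD_{Y/K}^{-1}$.
\end{lemma}
\begin{proof}
For $y\in Y$, let $\ell(y)$ be the trace of the $K$-linear operator
$x\mapsto y\,\eps(x)$ on $V_\psi$. The linear form $\ell$ is
$G$-invariant and $\ell(1)=R$, so $\ell=(R/[Y:K])\Tr_{Y/K}$. Both $\eps$
and $\gO_Y$ preserve $A_\psi$, so $\ell(\gO_Y)\subseteq\OK$.
\end{proof}

\subsection{Splitting a summand into eigenspaces}
We begin with a subgroup of order $p$. The proof uses the Galois scaffold
of an extension of degree $p$, which goes back to \cite{BF}. The way in
which a basis of the ideal and a test for integrality are read off from
it is that of \cite[\S2]{BE}.

\begin{lemma}\label{first}
Let $Z=\langle\sigma\rangle$ be a central subgroup of order $p$ with
$m=m(L/L^Z)>0$. If $N$ is an indecomposable summand of $I$ with $N^Z=0$,
then $Z$ acts on $N$ through a faithful character.
\end{lemma}
\begin{proof}
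Let $n=|G|$ and $t=t(L/L^Z)$, so $p\nmid t$. Put
$\theta=(\sigma-1)/(\zeta-1)$. For $0\leq i<n/p$ choose $\rho_i$ with
$v_L(\rho_i)=t+pi$. By (R1), for $0\leq j\leq p-1$,
$$ v_L(\theta^j\rho_i)=v_L(\rho_i)-jm\equiv(j+1)t+pi\pmod n . $$
These valuations represent each class modulo $n$ once. Thus $I$ is the
direct sum of the $\OK[Z]$-lattices
$$ \Lambda_i=I\cap K[Z]\rho_i=\bigoplus_{j=0}^{p-1}
   \gP_K^{k_{ij}}\theta^j\rho_i,
   \qquad k_{i0}\leq k_{i1}\leq\cdots\leq k_{i,p-1}. $$

Suppose that $\Lambda_i$ is decomposable. It is then preserved by an
idempotent $f(\theta)$, where $\deg f\leq p-1$ and $f$ takes the value
$1$ at $s$ of the $p$ eigenvalues of $\theta$, with $0<s<p$. These
eigenvalues are congruent to $0,1,\ldots,p-1$ modulo $\gP_K$. By Lagrange
interpolation, the coefficient of $\theta^{p-1}$ in $f(\theta)$ is
congruent to $-s$, and so is a unit. Applying $f(\theta)$ to
$\gP_K^{k_{i0}}\rho_i$ gives $k_{i,p-1}\leq k_{i0}$. Hence
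$\Lambda_i\cong\OK[\theta]$, which is a direct sum of lattices of rank
one.

No $\Lambda_i$ has $\Lambda_i^Z=0$. By the Krull--Schmidt theorem, $N$ is
therefore a direct sum of $\OK[Z]$-lattices of rank one. Its
$Z$-eigenspaces are $G$-stable, so only one of them is nonzero.
\end{proof}

To move up from $Z$ to larger cyclic subgroups, we fix the following
notation for the next two lemmas. Let $D\neq1$ be a central cyclic
subgroup, and let $N$ be a summand of $I$ on which $D$ acts through a
faithful character $\psi$. Write $Y=L^D$, $V=V_\psi$, $c=c_\psi$ and
$A_\psi=\gO_Y\alpha$. Define $w$ on $V$ by $w(y\alpha)=v_Y(y)$. Since
$\eps=\eps\pr_\psi$, we have $\eps(B_\psi)=N\subseteq A_\psi$. That is,
for $x\in V$,
\begin{equation}\label{window}
 x\in N\ \Rightarrow\ w(x)\geq0,\qquad\qquad
 w(x)\geq-c\ \Rightarrow\ \eps(x)\in N .
\end{equation}
Let $\gamma\in G\setminus D$ have order $p$, let $b$ be its ramification
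number on $Y$, and put $\partial=\gamma-1$ and
$\Tr_\gamma=1+\gamma+\cdots+\gamma^{p-1}$. By Hilbert's Theorem 90,
$\gamma$ fixes a nonzero element of $V$. So (R1) and (R2) hold for
$\gamma$ acting on $V$, with $w$ in place of $v_Y$.

\begin{lemma}\label{free}
Suppose that $c\geq b$.
\begin{itemize}
\item[(i)] If $y\in KN$ and $\partial y\in N$, then
$y\in(KN)^\gamma+N$.
\item[(ii)] If $\gamma$ is conjugate to $\gamma z$ for some $z\neq1$ in
$D$, then $(p-1)b+c<[Y:K]$.
\end{itemize}
\end{lemma}
\begin{proof}
By (R1), $y=y_0+y_1$ with $y_0\in V^\gamma$ and $w(y_1)\geq-b\geq-c$.
Applying $\eps$ and using (\ref{window}) gives (i).

Part (i) says that $H^1(\langle\gamma\rangle,N)=0$. Under the hypothesis
of (ii), the character of $KN$ vanishes at $\gamma^i$ for $0<i<p$, so
$KN$ is free over $K[\langle\gamma\rangle]$. The Herbrand quotient of $N$
is then $1$, and $N^\gamma=\Tr_\gamma N\neq0$. Choose $x\in N^\gamma$
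outside $\gP_KN$. Then $w(x)\geq(p-1)b$ by (R2), while $w(x)<[Y:K]-c$ by
(\ref{window}).
\end{proof}

\begin{lemma}\label{step}
Suppose that $D$ has index $p$ in a cyclic normal subgroup $D'$ of $G$,
with $\mu_{|D'|}\subset K$, and that $\gamma$ also has ramification
number $b$ on $Y'=L^{D'}$. Put $m=m(Y/Y')$. If
$$ m-c\leq(p-2)b, $$
then $N$ is the direct sum of its intersections with the eigenspaces of
$D'$.
\end{lemma}
\begin{proof}
We have $\langle D',\gamma\rangle/D\cong C_p\times C_p$, so Lemma
\ref{bicyclic} gives
\begin{equation}\label{sizes}
 (p-1)b\leq m\leq e_Y/(p-1).
\end{equation}
In particular $c\geq b$. Extend $\psi$ to a character $\psi'$ of
$D'=\langle\delta\rangle$, and consider the operators
$$ T=\psi'(\delta)^{-1}\delta,\qquad \theta=(T-1)/(\zeta-1) $$
on $V$. As $T^p=1$, the projections onto the eigenspaces of $T$ lie in
$\OK[\theta]$. It is therefore enough to prove that
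$\theta N\subseteq N$.

The semilinear operator $T$ fixes $V_{\psi'}$ pointwise, so (R1) applies
to it. Thus $w(\theta x)\geq w(x)-m$, and each $x\in V$ can be written
\begin{equation}\label{split}
 x=x_0+x_1,\qquad Tx_0=x_0,\qquad w(x_1)=w(\theta x)+m .
\end{equation}
Also $\gamma T\gamma^{-1}=\eta T$ for some $\eta\in\mu_p$. So
$\gamma\theta\gamma^{-1}-\theta\in\OK T$, and the map $N\to KN/N$ induced
by $\theta$ commutes with $\partial$.

We first show that
\begin{equation}\label{fixed}
 w(\partial x)\geq w(x)+(p-1)b\qquad\mbox{if }Tx=x .
\end{equation}
Assume $x\neq0$ and put $\kappa=\gamma(x)/x\in Y$. Then
$\delta(\kappa)/\kappa\in\mu_p$, so Hilbert's Theorem 90 for $\delta$
acting on $Y^\gamma$ gives $\kappa=\omega\beta$ with $\omega\in Y^\gamma$
and $\beta\in Y'$. Write $\Nm$ for the norm with respect to
$\langle\gamma\rangle$. From $\Nm\kappa=1$ we get
$\kappa^p=\beta^p/\Nm\beta$. Now
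\begin{equation}\label{binom}
 \Tr_\gamma-p\in\partial^{p-1}+p\,\partial\,\Z[\gamma].
\end{equation}
Let $U^i=1+\gP_{Y'}^i$. Acting multiplicatively, $\partial$ maps
$Y'^\times$ into $U^b$ and $U^i$ into $U^{i+b}$. Also
$(U^b)^p\subseteq U^{pb}$, since $b\leq e_{Y'}/(p-1)$. Hence
$\kappa^p\in U^{(p-1)b}$, which means that
$$ \sum_{i=0}^{p-1}v_Y(\kappa-\zeta^i)\geq p(p-1)b. $$
As $v_Y(\zeta-1)\geq(p-1)b$ by (\ref{sizes}), this forces
$v_Y(\kappa-1)\geq(p-1)b$, proving (\ref{fixed}).

Next we dualize, using $\langle x,x^*\rangle=\Tr_{L/K}(xx^*)$. The
adjoint of $\eps$ projects the ideal $I^*=\gD_{L/K}^{-1}I^{-1}$ onto a
summand $N^*\subseteq V_{\psi^{-1}}$, and the pairing between $N$ and
$N^*$ is perfect. Define $w^*$ on $V_{\psi^{-1}}$ as we defined $w$, but
starting from $I^*$. Since
$\langle B_\psi,I^*\cap V_{\psi^{-1}}\rangle\subseteq\OK$, and elements
of $Y$ may be moved across the pairing,
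\begin{equation}\label{pairing}
 \langle x,x^*\rangle\in\OK\qquad\mbox{if }w(x)+w^*(x^*)\geq-c .
\end{equation}
The adjoints $\partial^*$ and $\theta^*$ are obtained from $\gamma^{-1}$,
$\delta^{-1}$ and $\psi'^{-1}$ just as $\partial$ and $\theta$ were
obtained from $\gamma$, $\delta$ and $\psi'$. They therefore satisfy the
analogues of (\ref{split}) and (\ref{fixed}).

For $x\in N$ we have $w(\theta\partial^{p-2}x)\geq(p-2)b-m\geq-c$. So
$\theta\partial^{p-2}N\subseteq N$ by (\ref{window}). Let $k\leq p-2$ be
the least non-negative integer with $\theta\partial^kN\subseteq N$, and
assume for a contradiction that $k\geq1$. We also have
$\partial^k\theta N\subseteq N$, and so
$\theta^*(\partial^*)^kN^*\subseteq N^*$. Let $x^*\in N^*$. By
(\ref{split}), $(\partial^*)^kx^*=x_0+x_1$ with $\theta^*x_0=0$ and
$w^*(x_1)\geq m$. Then $w^*(x_0)\geq\min(kb,m)=kb$, and (\ref{fixed})
gives
$$ w^*\bigl((\partial^*)^{k+1}x^*\bigr)
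   \geq\min\bigl((k+p-1)b,\,m+b\bigr)\geq pb . $$
Apply $\partial^*$ a further $p-2-k$ times. Since
$\Tr_\gamma\equiv(\partial^*)^{p-1}$ modulo $p\Z[\gamma]$, and
$e_Y\geq(p-1)^2b\geq(2p-3)b$, we obtain
\begin{equation}\label{deep}
 w^*(\Tr_\gamma x^*)\geq(2p-2-k)b\qquad\mbox{for all }x^*\in N^* .
\end{equation}

Finally, choose $x\in N$ such that $y=\theta\partial^{k-1}x$ is not in
$N$. Then $\partial y\in N$, so by Lemma \ref{free}(i) there is a
$y_0\in(KN)^\gamma$ with $y-y_0\in N$. We have $w(y)\geq(k-1)b-m$, and
since this bound is negative it also holds for $y_0$. By (R2),
$y_0=\Tr_\gamma y_1$ for some $y_1\in V$ with $w(y_1)\geq(k-p)b-m$. For
$x^*\in N^*$, (\ref{deep}) now gives
$$ w(y_1)+w^*(\Tr_\gamma x^*)\geq(p-2)b-m\geq-c . $$
So $\langle y_0,x^*\rangle=\langle y_1,\Tr_\gamma x^*\rangle\in\OK$ by
(\ref{pairing}). This holds for all $x^*\in N^*$, whence $y_0\in N$ and
$y\in N$, a contradiction.
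\end{proof}

\subsection{Decomposition of ideals}
Recall the structure of $M(q)$ \cite[\S5.4]{Go}. Its centre and its
Frattini subgroup both equal $\langle\tau^p\rangle$, of index $p^2$. Its
commutator subgroup is $Z=\langle\tau^{q/p}\rangle$. The elements of
order dividing $p$ form the subgroup
$\langle Z,\gamma\rangle\cong C_p\times C_p$, so any subgroup not
containing $\gamma$ is cyclic.

\begin{lemma}\label{climb}
Let $G=M(q)$ and $\mu_q\subset K$. Let $C$ be a cyclic subgroup properly
containing $Z$. Suppose that every layer of $L/L^C$ has deficit $m$, that
$\gamma$ has ramification number $b$ on $L^D$ whenever
$Z\subseteq D\subseteq C$, and that $\lceil m/p\rceil\leq(p-2)b$. Then
any indecomposable summand $N$ of $I$ with $N^Z=0$ is, over $\OK[C]$, a
direct sum of lattices $\OK(\chi)$ with $\chi$ faithful.
\end{lemma}
\begin{proof}
By Lemma \ref{bicyclic} we have $m>0$, so Lemma \ref{first} shows that
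$Z$ acts on $N$ through a faithful character. Suppose that this is true
of some $D$ with $Z\subseteq D\subsetneq C$, the character being $\psi$.
Proper subgroups of $C$ are central, and
$m-c_\psi\leq\lceil m/p\rceil$ by Lemma \ref{gap}. So Lemma \ref{step}
splits $N$ into eigenspaces for the next subgroup $D'$ of $C$. If $D'=C$
we are done. Otherwise these eigenspaces are $G$-stable, only one is
nonzero, and we repeat the argument with $D'$.
\end{proof}

\begin{lemma}\label{necessary}
Let $G$ be $M(q)$, with $\mu_q\subset K$, or the nonabelian group of
order $p^3$ and exponent $p$. Let $Z$ be its commutator subgroup, and let
$E$ be the fixed field of its centre. In any decomposition of $I$ into
indecomposable summands, all but one have no nonzero $Z$-invariants. If
$I$ is decomposable, then
\begin{itemize}
\item[(i)] $p$ divides $\gD_{E/K}$;
\item[(ii)] for any $\gamma\notin Z$ of order $p$, its ramification
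number $b$ on $L^Z$ satisfies
$(p-1)b+\lfloor(p-1)^2b/p\rfloor<|G|/p$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $G/Z$ is abelian and not cyclic, so the ideal $I^Z$ of $L^Z$ is
indecomposable by Theorem \ref{vostokov}. This gives the first assertion.
Suppose that $I$ is decomposable, and let $N$ be an indecomposable
summand with $N^Z=0$.

Let $D$ be the centre of $G$. If $\eps$ were a sum of idempotents
$\pr_\psi$ of $K[D]$, then $I$ would be a decomposable ideal for the
noncyclic abelian extension $L/L^{\langle D,\gamma\rangle}$, contrary to
Theorem \ref{vostokov}. So $0<\dim_K(KN\cap V_\psi)<p^2=[E:K]$ for some
$\psi$, and (i) follows from Lemma \ref{trace}.

By Lemma \ref{bicyclic}, $m(L/L^Z)\geq(p-1)b$. So $Z$ acts on $N$ through
a faithful character $\psi$ by Lemma \ref{first}, and
$c_\psi\geq\lfloor(p-1)^2b/p\rfloor\geq b$ by Lemma \ref{gap}. Since
$\gamma$ is not central, Lemma \ref{free}(ii) applies and gives (ii).
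\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $l=1+q/p$, and note that $l^p\equiv1+q\pmod{pq}$.

We first construct an extremal extension. By local class field theory
there is a cyclic extension $F/K$ of degree $p$ with $t(F/K)=1$. Let $g$
generate its Galois group, let $\varpi$ be a uniformizer of $F$, and set
$$ \xi=\prod_{i=0}^{p-1}(g^i\varpi)^{l^i},\qquad
   L=F(\alpha)\quad\mbox{where }\alpha^q=\xi . $$
Then $(g\xi)^l=\xi\varpi^{l^p-1}$, so $g^{-1}\xi\in\xi^lF^{\times q}$ and
$L/K$ is Galois. Modulo $p$th powers, $\xi$ is congruent to the
uniformizer $\pi=\Nm_{F/K}\varpi$ of $K$. The extensions $F$ and
$K(\pi^{1/p})$ have different ramification numbers, $1$ and
$pe_K/(p-1)$, so their compositum $F(\xi^{1/p})$ is totally ramified of
degree $p^2$ over $K$. Thus $C=\Gal(L/F)$ is cyclic of order $q$, and
$L/K$ is totally ramified. The group $G_2$ lies in $C$ and maps onto
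$C/C^p$, so $G_2=C$. A lift of $g^{-1}$ takes $\alpha$ into
$\alpha^lF$, which is a different eigenspace for $C$. So $G$ is
nonabelian, $G\cong M(q)$, and $L/K$ is extremal.

To prove (i), let $L/K$ be any extremal extension. Put $C=G_2$ and
$F=L^C$, and let $E=L^{C^p}$ be the fixed field of the centre. All
elements outside $C$ lie in $G_1\setminus G_2$, so $\gamma$ has
ramification number $b=1$ on $L^D$ for every $D\subseteq C$
\cite[IV, Proposition 3]{Se}. The upper ramification numbers of $E/K$ are
$1$ and $pe_K/(p-1)$. Hence $m(E/F)=p-1$, and by (R3) every layer of
$L/F$ has deficit $m=p-1$. Lemma \ref{climb} therefore applies.

By Lemma \ref{necessary}, $I$ is the direct sum of an indecomposable
lattice $N_0$ and of indecomposable lattices $N$ with $N^Z=0$. By Lemma
\ref{climb}, each such $N$ is the direct sum of its eigenspaces for
faithful characters of $C$. As $G/C$ permutes these characters freely,
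$N\cong N(\chi)$ for some $\chi$. By Lemmas \ref{gap} and \ref{induce},
$$ n_\chi=p-c_\chi=2-\left\lceil\frac{a-h-(p-2)}{q}\right\rceil, $$
where $a$ is the least valuation on $A_\chi$. So $n_\chi=2$ if $V_\chi$
has an element whose valuation lies between $h$ and $h+p-2$, and
$n_\chi=1$ if not.

It remains to find the valuation of a nonzero $\alpha\in V_\chi$ modulo
$q$. Conjugation by $\gamma$ raises elements of $C$ to the power $l$, so
$\gamma^{-1}\alpha=\alpha^l\beta$ with $\beta\in F$. This gives
$v_L(\alpha)=-p\,v_F(\beta)$. Applying $\gamma^{-1}$ a total of $p$ times
shows that $\alpha^q\Nm_{F/K}\beta\in F^{\times p}$, so $E$ is generated
over $F$ by a $p$th root of $\Nm_{F/K}\beta$. If $p$ divided
$v_F(\beta)$, then $E/K$ would be generated by $p$th roots of units,
and could not contain a $p$th root of a uniformizer. So $v_L(\alpha)$ is
divisible by $p$ but not by $p^2$. Now $\alpha^i\in V_{\chi^i}$, and for
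$p\nmid i$ the conjugacy class of $\chi^i$ corresponds to $i$ modulo
$q/p$. Hence $\chi\mapsto v_L(\alpha)$ is a bijection from $X$ to the set
of residues modulo $q$ that are divisible by $p$ but not by $p^2$. At
most one of $h,\ldots,h+p-2$ is divisible by $p$, so (i) follows.

To prove (ii), let $p\geq5$ and suppose that $I$ is decomposable. We must
show that $L/K$ is extremal. Let $b$ be the ramification number of
$\gamma$ on $L^Z$. By Lemma \ref{necessary}(ii), $(p-1)b<q$. Since
$\mu_q\subset K$ we have $e_K\geq(p-1)q/p$, and therefore
\begin{equation}\label{small}
 2b<e_K .
\end{equation}
Let $E$ be the fixed field of the centre, and let $u\leq u'$ be the
smallest and largest upper ramification numbers of $E/K$. As $E/K$ is the
maximal elementary abelian subextension, $u$ is the first ramification
number of $L^Z/K$, and $u\leq b$. Write $u'=pe_K/(p-1)-m_0$, where
$m_0\geq0$ is an integer. By Lemma \ref{necessary}(i),
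$$ p^2e_K\leq v_E(\gD_{E/K})=p^2-1+(p-1)u+p(p-1)u' . $$
This says that $pm_0\leq u+p+1$, which implies $m_0\leq u$. With
(\ref{small}) we deduce that $u'>b$.

Let $\Gamma=G/Z$, and let $C$ be the preimage of $\Gamma_{b+1}$ in $G$.
Since $\gamma\notin C$, the group $C$ is cyclic. As $u'>b$, the upper
ramification group $\Gamma^{u'}$ lies in $\Gamma_{b+1}$. It has
nontrivial image in $\Gal(E/K)=\Gamma/\Gamma^p$, whereas proper subgroups
of the cyclic group $\Gamma_{b+1}$ have trivial image. So
$$ C/Z=\Gamma_{b+1}=\Gamma^{u'} . $$
In particular $C$ is not contained in the Frattini subgroup. Thus
$|C|\geq p^2$, and $F=L^C$ is cyclic over $K$, of degree $p^k>1$ say. By
\cite[IV, Proposition 3]{Se}, $\gamma$ has ramification number $b$ on
$L^D$ whenever $Z\subseteq D\subseteq C$. So $b$ is the largest lower
ramification number of $F/K$. Let $u_1<\cdots<u_k$ be the upper
ramification numbers of $F/K$, and put $u_0=0$. Then
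$m_0\leq u\leq u_k\leq b$, and $u_k\geq pu_{k-1}$ by (\ref{cyclic}) and
(\ref{small}). Since $p^{k-1}(u_k-u_{k-1})\leq b\leq p^{k-1}u_k$, we have
\begin{equation}\label{bbounds}
 (p-1)p^{k-2}u_k\leq b\leq p^{k-1}u_k .
\end{equation}

The ramification number of the bottom layer of $L/F$ is the lower number
of $\Gamma$ that corresponds to $u'$, namely $b+p^k(u'-u_k)$. The deficit
of this layer is therefore
$$ m=p^k(m_0+u_k)-b<2p^ku_k . $$
By (\ref{small}), $m<p^ke_K=e_F$, so every layer of $L/F$ has deficit $m$
by (R3). By (\ref{bbounds}), $m<2p^2b/(p-1)\leq3pb$, so
$\lceil m/p\rceil\leq3b\leq(p-2)b$. Lemmas \ref{necessary} and
\ref{climb} now show that $I$ has an $\OK[C]$-summand $\OK(\chi)$. By
Lemmas \ref{gap} and \ref{induce},
$$ (1-p^{-2})(m-1)\leq c_\chi\leq p^k-1, $$
and so $(1-p^{-2})m<p^k$. But (\ref{bbounds}) gives
$m\geq p^k(m_0+(1-1/p)u_k)$. Therefore
$$ m_0+\tfrac45u_k<\tfrac{25}{24}, $$
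which forces $m_0=0$ and $u_k=1$. Hence $k=1$, $b=1$ and $|C|=q$. Since
$t(F/K)=1$, the group $G_2$ lies in $C$. It maps onto $\Gamma_2=C/Z$, so
$G_2=C$. Since $m_0=0$, the field $E$ contains an extension of $K$ of
degree $p$ and deficit $0$, and hence a $p$th root of a uniformizer of
$K$. Thus $L/K$ is extremal.
\end{proof}

Corollary \ref{many} is the case $h=0$ of Theorem \ref{main}(i), in which
every $n_\chi$ equals $1$.

\begin{proof}[Proof of Corollary \ref{cube}]
If $G$ has exponent $p^2$, then $G\cong M(p^2)$ and Theorem \ref{main}
applies. Suppose that $G$ has exponent $p$ and that some ideal is
decomposable. Here $E=L^Z$. Choose $\gamma$ so that its ramification
number $b$ on $E$ is the largest lower ramification number of $E/K$. If
$b\geq p-1$, then Lemma \ref{necessary}(ii) gives $(p-1)(2p-3)<p^2$,
which is false for $p\geq5$. So $b\leq p-2$, and
$$ v_E(\gD_{E/K})\leq(p^2-1)(b+1)<p^2(p-1)\leq e_E . $$
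This contradicts Lemma \ref{necessary}(i).
\end{proof}

\end{document}
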